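\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sU}{\mathcal{S}_{\mathrm{UI}}}
\newcommand{\AY}{\mathrm{AY}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\st}{\leq_{\mathrm{st}}}

\begin{document}

\title[A short proof of the Hobson--Klimmek bounds]{A short proof of the
Hobson--Klimmek bounds for functionals of the maximum in the Skorokhod
embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hobson and Klimmek proved that the Az\'ema--Yor and Perkins embeddings give
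the extreme values of $\E[F(W_\tau,S_\tau)]$ when $F_s(w,s)/(s-w)$ is monotonic
in $w$, and of $\E[\int_0^\tau g(S_u)\,du]$ when $g$ is monotonic. We deduce
both results from one elementary comparison. Take the paths which reach a
level $r$ and finish below it, and weight each by its final distance from $r$.
The resulting measure of terminal values has the same mass for all uniformly
integrable embeddings. The Az\'ema--Yor embedding places this mass as far to
the right as the target law permits, and the Perkins embedding places it as
far to the left. The bounds follow by integrating over the level, with no need
for dual martingales or for convergence of embeddings.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Brownian motion $W$ started at the origin, with running maximum
$S$, and a centered law $\mu$. An embedding of $\mu$ is a finite stopping time
$\tau$ with $W_\tau\sim\mu$; Ob{\l}\'oj~\cite{Obloj} surveys the many known
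constructions. Among uniformly integrable embeddings, that of Az\'ema and
Yor~\cite{AYa,AYb} makes $S_\tau$ stochastically largest, and that of
Perkins~\cite{Perkins} makes it smallest.

Motivated by bounds for variance swaps, Hobson and Klimmek~\cite{HK} found that
the same two stopping times solve a much larger family of problems. Their
first theorem (\cite[Theorems 5.3 and 5.11]{HK}, Theorem~\ref{thmF} below)
concerns terminal payoffs:
\begin{quote}
If $F_s(w,s)/(s-w)$ increases with $w$, then among uniformly integrable
embeddings $\E[F(W_\tau,S_\tau)]$ is largest at the Az\'ema--Yor time and
smallest at the Perkins time.
\end{quote}
Their second (\cite[Theorem 7.1]{HK}, Theorem~\ref{thmg} below) concerns
running costs, and holds for every centered $\mu$:
\begin{quote}
If $g\geq0$ is increasing, then among uniformly integrable embeddings
$\E[\int_0^\tau g(S_u)\,du]$ is smallest at the Az\'ema--Yor time and largest
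at the Perkins time.
\end{quote}
In each case reversing the monotonicity exchanges the two embeddings. The
purpose of this note is to give a short proof of both theorems.

The original argument bounds $F$ pathwise by a function of $w$ plus an
Az\'ema--Yor martingale, whose integrability is checked by excursion theory.
Running costs are reduced to terminal payoffs by smoothing $g$ and applying
It\^o's formula. Both theorems then require approximation of $\mu$. This rests
on a study of the convergence of the two embeddings \cite[Section 4]{HK}, and
the four bounds for running costs are treated by separate limiting arguments.

Other approaches have appeared since. Henry-Labord\`ere, Ob{\l}\'oj, Spoida and
Touzi~\cite{HOST} recover the Az\'ema--Yor bound for terminal payoffs by
stochastic control, under slightly different hypotheses. Beiglb\"ock, Cox and
Huesmann~\cite{BCH} obtain embeddings of both types as optimizers from a
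general existence theorem and a monotonicity principle.
Lysenko~\cite{Lysenko} treats supermodular payoffs by rearranging the joint law
of the terminal value and the maximum, and relates the Hobson--Klimmek
condition to exchanges of mass weighted by $s-w$.

Our proof compares embeddings at one level of the maximum at a time
(Lemma~\ref{lemkey}), and its ingredients have a long history. The only
constraint we use is Doob's identity $\E[W_\tau-r;S_\tau\geq r]=0$. It is
central to the description of joint laws by Rogers~\cite{Rogers}, and in
\cite[Remark 5.7]{HK} the pathwise inequality is explained as a Lagrangian for
this family of constraints. Working at a fixed level goes back to Blackwell and
Dubins~\cite{BD}. The closest precedent for Lemma~\ref{lemkey} is the work of
Brown, Hobson and Rogers~\cite{BHR} on single-barrier options, where the same
two embeddings give extremal prices. The lemma itself is an instance of the
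bathtub principle \cite[Theorem 1.14]{LL}.

What we add is the observation that this one-level comparison already contains
both theorems. At a fixed level all the measures involved are finite as soon
as $\mu$ has a first moment. Consequently atoms, unbounded support and infinite
variance need no separate treatment in the result on running costs, and in
neither theorem is $\mu$ approximated. About the two stopping times we assume
only their form and the fact that they are uniformly integrable embeddings. No
optimality property is assumed, and no result of~\cite{HK} is used in the
proofs.

\section{Preliminaries}

We work on a filtered probability space with the usual conditions, on which
$W$ is a Brownian motion and $\mathcal F_0$ supports an independent uniform
random variable. Put $S_t=\sup_{u\leq t}W_u$, $I_t=\inf_{u\leq t}W_u$ and
$H_r=\inf\{u:W_u=r\}$. Fix a centered law $\mu\neq\delta_0$, and let
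$C(r)=\int(w-r)^+\mu(dw)$. Denote by $\sS$ the set of embeddings of $\mu$, and
by $\sU$ the set of those for which $(W_{t\wedge\tau})_{t\geq0}$ is uniformly
integrable. The words increasing and decreasing are meant in the weak sense.

We use Wald's identities in the following form. If $M$ is a continuous
martingale with $M_0=0$, and either $M$ is uniformly integrable or
$\E[\langle M\rangle_\infty]<\infty$, then
\begin{equation}\label{wald}
\E[M_\infty]=0\qquad\text{and}\qquad
\E[M_\infty^2]=\E[\langle M\rangle_\infty]\in[0,\infty].
\end{equation}
Indeed, if either side of the second identity is finite, then $M$ is bounded
in $L^2$ and the identity is standard \cite[Section IV.1]{RY}.

\subsection{The Az\'ema--Yor stopping time}
There is an increasing function $\beta:[0,\infty)\to[-\infty,\infty)$ with
$\beta(s)\leq s$, namely the inverse of the barycenter function of $\mu$, such
that
\[
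\tau^{\AY}=\inf\{u\geq0:W_u\leq\beta(S_u)\}
\]
belongs to $\sU$ (Az\'ema and Yor~\cite{AYa,AYb}).

\subsection{The Perkins stopping time}
Perkins~\cite{Perkins} associates with $\mu$ two decreasing functions
$\alpha^+:(0,\infty)\to[-\infty,0]$ and $\alpha^-:(-\infty,0)\to[0,\infty]$
with the following property. Set $\tau^{\rP}=0$ on an event in $\mathcal F_0$
of probability $\mu(\{0\})$, and elsewhere set
\[
\tau^{\rP}=\inf\{u>0:W_u\leq\alpha^+(S_u)\text{ or }W_u\geq\alpha^-(I_u)\}.
\]
Then $\tau^{\rP}\in\sU$. We shall not need formulas for $\beta$ or
$\alpha^\pm$.

\subsection{Thresholds}
For each of these stopping times, a single threshold separates the terminal
values below $r$ of paths which have reached $r$ from those of paths which have
not.

\begin{lemma}\label{lemthr}
Let $r>0$. The following hold almost surely.
\begin{enumerate}
\item[(i)] For $\tau=\tau^{\AY}$: if $S_\tau<r$ then $W_\tau\leq\beta(r)$, and
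if $W_\tau<r\leq S_\tau$ then $W_\tau\geq\beta(r)$.
\item[(ii)] For $\tau=\tau^{\rP}$: if $S_\tau<r$ then $W_\tau\geq\alpha^+(r)$,
and if $W_\tau<r\leq S_\tau$ then $W_\tau\leq\alpha^+(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we bound $W_u$ at times $u$ arbitrarily close to $\tau$, and
conclude by continuity. Note that $W_\tau<r\leq S_\tau$ implies $0<H_r<\tau$.

(i) If $S_\tau<r$, then $W_u\leq\beta(S_u)\leq\beta(r)$ at times $u\geq\tau$
arbitrarily close to $\tau$. If $H_r<\tau$, then
$W_u>\beta(S_u)\geq\beta(r)$ for $H_r\leq u<\tau$.

(ii) If $S_\tau<r$, then $W_u>\alpha^+(S_u)\geq\alpha^+(r)$ for $0<u<\tau$;
the case $\tau=0$ is trivial. Suppose $W_\tau<r\leq S_\tau$. The path was not
stopped at $H_r$, so for $u\geq\tau$ close to $\tau$ we have
$W_u<r<\alpha^-(I_{H_r})\leq\alpha^-(I_u)$. It is therefore the other condition
which stops the path, and $W_u\leq\alpha^+(S_u)\leq\alpha^+(r)$ at times
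$u\geq\tau$ arbitrarily close to $\tau$.
\end{proof}

\section{Comparison of embeddings at a fixed level}

Fix $r>0$. For $\tau\in\sS$ define two measures on $(-\infty,r)$ by
\begin{align*}
m_r^\tau(dw)&=(r-w)\,\Prob(W_\tau\in dw,\ S_\tau\geq r),\\
n_r^\tau(dw)&=(r-w)\,\Prob(W_\tau\in dw,\ S_\tau<r).
\end{align*}
Their sum is the finite measure $\rho_r(dw)=(r-w)\mu(dw)$ on $(-\infty,r)$,
which does not depend on $\tau$. We abbreviate the superscripts $\tau^{\AY}$
and $\tau^{\rP}$ to $\AY$ and $\rP$.

Call $\tau$ \emph{balanced at $r$} if
\begin{equation}\label{doob}
\E[W_\tau-r;\,S_\tau\geq r]=0.
\end{equation}
The left side equals $\E[W_\tau-W_{\tau\wedge H_r}]$, so by optional stopping
every $\tau\in\sU$ is balanced at every level.

For finite measures on $(-\infty,r)$, write $\nu\st\nu'$ if they have equal
mass and $\nu((x,r))\leq\nu'((x,r))$ for all $x<r$. This is the usual
stochastic order. It implies $\int\varphi\,d\nu\leq\int\varphi\,d\nu'$ for
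every increasing $\varphi$ for which the integrals exist in $[-\infty,\infty]$.

\begin{lemma}\label{lemkey}
If $\tau\in\sS$ is balanced at $r$, then
\[
m_r^{\rP}\st m_r^\tau\st m_r^{\AY}
\qquad\text{and}\qquad
n_r^{\AY}\st n_r^\tau\st n_r^{\rP}.
\]
\end{lemma}

\begin{proof}
Since $W_\tau\geq r$ forces $S_\tau\geq r$, identity \eqref{doob} says that
$m_r^\tau$ has total mass $C(r)$. Hence, for every Borel set
$A\subseteq(-\infty,r)$,
\begin{equation}\label{cap}
m_r^\tau(A)\leq\min\{C(r),\rho_r(A)\}.
\end{equation}
For $A=(x,r)$ the Az\'ema--Yor time attains this bound: by
Lemma~\ref{lemthr}(i), $m_r^{\AY}(A)=C(r)$ if $x<\beta(r)$, and
$m_r^{\AY}(A)=\rho_r(A)$ if $x\geq\beta(r)$. For $A=(-\infty,x]$ the Perkins
time attains it: by Lemma~\ref{lemthr}(ii), $m_r^{\rP}(A)=\rho_r(A)$ if
$x<\alpha^+(r)$, and $m_r^{\rP}(A)=C(r)$ if $x\geq\alpha^+(r)$. This proves
the first pair of inequalities. Subtracting from $\rho_r$ gives the second.
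\end{proof}

\section{Terminal payoffs}

Let $F$ be a continuous real function on $\{(w,s):s\geq w^+\}$ with a
continuous partial derivative $F_s$. For $r>0$ put
\[
\varphi_r(w)=\frac{F_s(w,r)}{r-w},\qquad w<r.
\]
Following~\cite{HK}, we say that F-MON$\uparrow$ (resp., F-MON$\downarrow$)
holds if every $\varphi_r$ is increasing (resp., decreasing). Write
$V_F(\tau)=\E[F(W_\tau,S_\tau)]$.

\begin{theorem}[Hobson and Klimmek]\label{thmF}
Let $\mu$ have bounded support, and let $\tau\in\sU$. Under F-MON$\uparrow$,
\begin{equation}\label{Fbounds}
V_F(\tau^{\rP})\leq V_F(\tau)\leq V_F(\tau^{\AY}).
\end{equation}
Under F-MON$\downarrow$ both inequalities are reversed.
\end{theorem}

\begin{proof}
By the fundamental theorem of calculus,
\begin{equation}\label{ftc}
F(w,s)=F(w,w^+)+\int_0^\infty F_s(w,r)\,\mathbf 1_{\{w<r\leq s\}}\,dr.
\end{equation}
The martingale $W_{t\wedge\tau}=\E[W_\tau\mid\mathcal F_t]$ is bounded, and
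hence so is $S_\tau$. Fubini's theorem therefore gives
\begin{equation}\label{Frep}
V_F(\tau)=\int F(w,w^+)\,\mu(dw)
+\int_0^\infty\biggl(\int\varphi_r\,dm_r^\tau\biggr)dr.
\end{equation}
The first term does not depend on $\tau$. Apply Lemma~\ref{lemkey} to the inner
integral in the second.
\end{proof}

Targets with unbounded support are considered in Section~\ref{secext}.

\section{Running costs}

In this section $\mu$ is any centered law. For a monotonic function
$g:[0,\infty)\to[0,\infty]$ and $\tau\in\sS$ let
\[
J_g(\tau)=\E\biggl[\int_0^\tau g(S_u)\,du\biggr]\in[0,\infty].
\]

\begin{theorem}[Hobson and Klimmek]\label{thmg}\leavevmode
\begin{enumerate}
\item[(i)] If $g$ is increasing, then
\[
\inf_{\tau\in\sS}J_g(\tau)=J_g(\tau^{\AY}),\qquad
\sup_{\tau\in\sU}J_g(\tau)=J_g(\tau^{\rP}).
\]
\item[(ii)] If $g$ is decreasing, then
\[
\inf_{\tau\in\sS}J_g(\tau)=J_g(\tau^{\rP}),\qquad
\sup_{\tau\in\sU}J_g(\tau)=J_g(\tau^{\AY}).
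\]
\end{enumerate}
\end{theorem}

To prove this we express the expected times after and before $H_r$ in terms of
$m_r^\tau$ and $n_r^\tau$. The same computation shows that an embedding with
finite cost is balanced, which is why the infima may be taken over the whole
of $\sS$.

\begin{lemma}\label{lemtime}
Let $\tau\in\sS$ and $r>0$.
\begin{enumerate}
\item[(a)] If $\tau\in\sU$ or $\E[(\tau-H_r)^+]<\infty$, then $\tau$ is
balanced at $r$ and
\[
\E[(\tau-H_r)^+]=\int(r-w)\,m_r^\tau(dw)+\int_{[r,\infty)}(w-r)^2\,\mu(dw).
\]
\item[(b)] If $\tau\in\sU$ or $\E[\tau\wedge H_r]<\infty$, then $\tau$ is
balanced at $r$ and
\[
\E[\tau\wedge H_r]=\int(r-w)\,n_r^\tau(dw)-r^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the martingales $M_t=W_{t\wedge\tau\wedge H_r}$ and
$N_t=W_{t\wedge\tau}-M_t$. Both are uniformly integrable if $\tau\in\sU$, and
in any case
\begin{align*}
\langle N\rangle_\infty&=(\tau-H_r)^+,&
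N_\infty&=(W_\tau-r)\mathbf 1_{\{S_\tau\geq r\}},\\
\langle M\rangle_\infty&=\tau\wedge H_r,&
r-M_\infty&=(r-W_\tau)\mathbf 1_{\{S_\tau<r\}}.
\end{align*}
Part (a) is \eqref{wald} applied to $N$. For (b), apply \eqref{wald} to $M$.
This gives $\E[N_\infty]=\E[W_\tau]-\E[M_\infty]=0$, which is \eqref{doob},
and $\E[(r-M_\infty)^2]=r^2+\E[\tau\wedge H_r]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmg}]
We have $g=\int_0^\infty\mathbf 1_{\{g>y\}}\,dy$, so by Tonelli's theorem it
suffices to treat monotonic indicator functions. Changing $g$ at one point does
not change $J_g$, because the law of $S_u$ has no atoms for $u>0$. Apart from
$g\equiv0$, this leaves $g\equiv1$, $g=\mathbf 1_{[r,\infty)}$ and
$g=\mathbf 1_{[0,r)}$ with $r>0$. An embedding outside $\sU$ with infinite cost
satisfies the required lower bound trivially, so we may assume that
$\tau\in\sU$ or $J_g(\tau)<\infty$.

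If $g\equiv1$, then \eqref{wald} gives $J_g(\tau)=\int w^2\mu(dw)$ for all such
$\tau$. If $g=\mathbf 1_{[r,\infty)}$, then $J_g(\tau)=\E[(\tau-H_r)^+]$. Since
$r-w$ is positive and decreasing on $(-\infty,r)$, Lemmas~\ref{lemtime}(a)
and~\ref{lemkey} give
\[
J_g(\tau^{\AY})\leq J_g(\tau)\leq J_g(\tau^{\rP}).
\]
If $g=\mathbf 1_{[0,r)}$, then $J_g(\tau)=\E[\tau\wedge H_r]$, and
Lemmas~\ref{lemtime}(b) and~\ref{lemkey} give the reverse inequalities.
\end{proof}

\begin{remark}
The Az\'ema--Yor time maximizes the probability of reaching $r$, yet minimizes
the expected time spent afterwards; compare \cite[Remark 7.2]{HK}. Both facts
come from the inequality $m_r^\tau\st m_r^{\AY}$. For the first we integrate
the increasing function $1/(r-w)$, and for the second the decreasing function
$r-w$.
\end{remark}

\begin{example}
For the uniform law on $[-1,1]$ and $0<r<1$, the thresholds are
$\beta(r)=2r-1$ and $\alpha^+(r)=r-2\sqrt r$. Thus $m_r^{\AY}$ and $m_r^{\rP}$
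have density $(r-w)/2$ on $(2r-1,r)$ and on $(-1,r-2\sqrt r)$, respectively.
For $\tau\in\sU$ we obtain the sharp bounds
\[
\tfrac13(1-r)^3\leq\E[(\tau-H_r)^+]\leq\tfrac13-\tfrac43r^{3/2}+r^2.
\]
Integration over $r$ gives $1/12\leq\E[\int_0^\tau S_u\,du]\leq2/15$, in
agreement with the case $c=-1$ of \cite[Example 5.13]{HK}.
\end{example}

\section{Extensions}\label{secext}

The proofs of the two theorems are complete. We finish by showing that the
supplementary results of~\cite{HK} on terminal payoffs also follow.

\subsection{Targets with unbounded support}
It is enough to truncate the level, leaving $\mu$ unchanged. Let
$F^*(w,s)=\max\{|F(w,r)|:w^+\leq r\leq s\}$.

\begin{theorem}\label{thmgen}
Let $\mu$ be any centered law and let $\tau\in\sU$. If
$F^*(W_\sigma,S_\sigma)$ is integrable for each
$\sigma\in\{\tau,\tau^{\AY},\tau^{\rP}\}$, then the conclusions of
Theorem~\ref{thmF} hold.
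\end{theorem}

\begin{proof}
Replacing $F$ by $-F$ if necessary, assume F-MON$\uparrow$. For $L>0$ the
function $F_L(w,s)=F(w,w\vee(s\wedge L))$ is given by the right side of
\eqref{ftc} with the integral restricted to $(0,L)$. For $w\leq-1$ we have
$F_s(w,r)\leq(r-w)F_s(-1,r)/(r+1)$. Together with the continuity of $F_s$, this
yields a constant $K_L$ such that
\[
F_s(w,r)\leq K_L(1+|w|),\qquad 0<r<L,\quad w<r.
\]
This integrable upper bound justifies Fubini's theorem. So, for each of the
three stopping times, $V_{F_L}$ is given by the right side of \eqref{Frep} with
$r$ restricted to $(0,L)$. Lemma~\ref{lemkey} now gives \eqref{Fbounds} for
$F_L$. Since $|F_L|\leq F^*$ and $F_L\to F$ as $L\to\infty$, dominated
convergence completes the proof.
\end{proof}

\begin{corollary}\label{corpoly}
Let $p>1$. If $\int|w|^p\mu(dw)<\infty$ and $|F(w,s)|\leq K(1+|w|^p+s^p)$ for
some constant $K$, then the conclusions of Theorem~\ref{thmF} hold for every
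$\tau\in\sU$.
\end{corollary}

\begin{proof}
The function $F^*$ obeys the same bound, and $\E[S_\sigma^p]<\infty$ for all
$\sigma\in\sU$ by Doob's $L^p$ inequality.
\end{proof}

This contains \cite[Corollary 6.2]{HK}, which assumes growth of order $k\geq1$
and a moment of order $k+\varepsilon$: take $p=k+\varepsilon$. When $k>1$ we
may take $p=k$, so the additional $\varepsilon$ is unnecessary.

\begin{remark}
In \cite[Theorem 6.1]{HK} the passage to unbounded support is made under
hypotheses which supply the required limits directly. There $F\geq0$ and, with
$T_n=H_n\wedge H_{-n}$, it is assumed that
$\E[F(W_{T_n},S_{T_n});\tau\geq T_n]\to0$. It is also assumed that the
Az\'ema--Yor and Perkins values for $\mu_n$ tend to those for $\mu$ whenever
$\mu_n$ increases in convex order and converges weakly to $\mu$, with
convergence of the first absolute moment and of the mass at zero. That version
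follows from Theorem~\ref{thmF} just as in~\cite{HK}. The laws of
$W_{\tau\wedge T_n}$ form such a sequence, and
$V_F(\tau\wedge T_n)\to V_F(\tau)$ by the first assumption and monotone
convergence on $\{\tau<T_n\}$. So we may apply Theorem~\ref{thmF} to
$\tau\wedge T_n$ and let $n\to\infty$.
\end{remark}

\subsection{Payoffs which increase with the maximum}
Suppose that $F\geq0$ and $F_s\geq0$. By Tonelli's theorem, \eqref{Frep} then
holds in $[0,\infty]$ for every centered $\mu$ and every $\tau\in\sS$. Hence
Theorem~\ref{thmF} holds for such $F$ with no condition on the support or on
higher moments.

Moreover, the lower bounds extend to all of $\sS$, as noted for the Perkins
bound in \cite[Remark 5.5]{HK}. Indeed, for $\tau\in\sS$ the mass of
$n_r^\tau$ is $\E[r-W_{\tau\wedge H_r}]$, which is at most $r$ by Fatou's
lemma. Since $\rho_r$ has mass $r+C(r)$, the mass of $m_r^\tau$ is at least
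$C(r)$. Therefore
\[
m_r^\tau(A)\geq\bigl(C(r)-\rho_r((-\infty,r)\setminus A)\bigr)^+.
\]
By the equality cases in \eqref{cap}, the right side is $m_r^{\rP}(A)$ when
$A=(x,r)$, and $m_r^{\AY}(A)$ when $A=(-\infty,x]$. As $\varphi_r\geq0$,
integrating over its level sets gives
$\int\varphi_r\,dm_r^\tau\geq\int\varphi_r\,dm_r^{\rP}$ under F-MON$\uparrow$,
and $\int\varphi_r\,dm_r^\tau\geq\int\varphi_r\,dm_r^{\AY}$ under
F-MON$\downarrow$. The lower bounds now follow from \eqref{Frep}.

\end{document}
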